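# A short proof that bounded blind cop-width implies bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffière, Campbell, Hendrey and Oum proved that graphs of large treewidth have large blind cop-width. Their proof uses the Grid Minor Theorem and gives an exponential bound. We give a short elementary proof that a graph on which $k\ge 2$ blind cops win has treewidth at most $3k-4$. This bound is within $3$ of the best possible.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph. For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$, and let $N[U]=U\cup N(U)$.

A *strategy for $k$ blind cops* is a sequence $C_1,\dots,C_m$ of vertex sets, each of size at most $k$. The possible positions of an invisible robber of speed $1$ are

$$D_0=V,\qquad D_{i+1}=N[D_i]\setminus C_{i+1}.$$

The cops *win* if $D_m=\emptyset$. The least $k$ for which $k$ cops can win is the *radius-1 blind cop-width* $\operatorname{bcw}_1(G)$ of [3]. It equals the *inspection number* of Bernshteyn and Lee [2]. (In [3] the robber's path must also avoid $C_i\cap C_{i+1}$. At speed $1$ this is automatic.)

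The main theorem of Buffière, Campbell, Hendrey and Oum [3] states that for every $k$ there is a $g(k)$ such that $\operatorname{tw}(G)\ge g(k)$ implies $\operatorname{bcw}_1(G)>k$. We prove it in the following stronger form, which gives $g(k)=\max(3,\,3k-3)$.

> **Theorem.** If $k\ge2$ blind cops can win on $G$, then $\operatorname{tw}(G)\le 3k-4$.

### Previous work

The proof in [3] has three stages.

1. The Grid Minor Theorem gives a large grid minor.
2. Inside it one finds a model of a large binary tree whose branch sets all have the same size.
3. An isoperimetric inequality for such models is proved using signed binary expansions of integers.

With the polynomial Grid Minor Theorem, the resulting $g$ is singly exponential.

There is a second route through known results, although I have not seen it recorded. By Lemma 1 below, a winning strategy gives a small balanced separator in every subgraph. Dvořák and Norin [4] proved that if every subgraph has a $\frac23$-balanced separation of order at most $s$, then $\operatorname{tw}(G)\le 15s$. This route moves the difficulty into their theorem, whose proof uses brambles, the max-flow min-cut theorem, and a normal form for fractional flows.

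Houdrouge, Miraftab and Morin [6] reproved that theorem with a constant below $57$, using repeated applications of Menger's theorem and a recursive construction. A recent preprint [10] announces an optimal linear bound for it. None of these results is used here.

### What is new

Our proof consists of two short lemmas and one extremal choice. It uses no minors, no flows and no form of Menger's theorem. The only quoted result is the textbook description of treewidth by brambles, and Section 3 shows that even this is needed only for the constant. The bound of [3] improves from exponential to linear, with the optimal leading constant (Section 4).

Several ideas come from earlier work.

- Lemma 1 is the standard threshold argument for this game; see [2, Proposition 12], [1, Lemma 1] and [3, Section 4.1].
- The plan of choosing an extremal set for a bramble, enlarging it, and cutting the enlarged set is due to Dvořák and Norin [4]. A cost of the form $|U|+\lambda|N(U)|$ appears there as the capacity of a cut.
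- Intersecting tight sets is a standard device for submodular functions [5].

The simplification is to *minimise that cost itself*. The enlarged set can then be built greedily and with no loss, and one submodular inequality finishes the proof. I have not seen the proof in [10], and I claim no priority over it for any technique the two may share.

## 2. The proof

Put $s=k-1\ge 1$, and fix a winning strategy for $s+1$ cops.

### Halving

This is the only place where the game is used.

**Lemma 1.** *Every $H\subseteq V$ with $|H|\ge 2s$ has a partition $(A,S,B)$ such that $|S|=s$, $\ |A|,|B|\le |H|/2$, and no edge joins $A$ to $B$.*

*Proof.* Let $a=\lfloor |H|/2\rfloor\ge1$. Take the last $i$ with $|D_i\cap H|\ge a$, and choose $A\subseteq D_i\cap H$ of size $a$. Since $N[A]\subseteq D_{i+1}\cup C_{i+1}$, we have

$$|N[A]\cap H|\le (a-1)+(s+1),$$

so $|N(A)\cap H|\le s$. Extend $N(A)\cap H$ to a set $S\subseteq H\setminus A$ of size $s$, and let $B=H\setminus(A\cup S)$. Then $|B|=\lceil |H|/2\rceil-s\le |H|/2$. ∎

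### Padding

Given an integer $\lambda\ge1$ and sets $U\subseteq H\subseteq V$, define

$$f_H(U)=|U|+\lambda\,|N(U)\cap H|,\qquad f(U)=|U|+\lambda\,|N(U)|.$$

Thus $f_H(U)=f(U)$ whenever $N(U)\subseteq H$. The function $f_H$ is submodular:

$$f_H(U\cap U')+f_H(U\cup U')\le f_H(U)+f_H(U').\tag{1}$$

This holds because $f_H(U)=\lambda|N[U]\cap H|-(\lambda-1)|U|$, while $N[U\cup U']=N[U]\cup N[U']$ and $N[U\cap U']\subseteq N[U]\cap N[U']$.

The next lemma pads a set $R$ to a set $H$ of exactly $f(R)$ vertices. Halving $H$ will then halve the cost $f(R)$, up to an additive term $\lambda s$.

**Lemma 2.** *Let $R\subseteq V$, and suppose that $f(U)\ge f(R)$ for all $U\supseteq R$. Then there is a set $H\supseteq N[R]$ such that $|H|=f(R)$ and $f(R\cap A)\le f_H(A)$ for all $A\subseteq H$.*

*Proof.* Let $H\supseteq N[R]$ be a maximal set such that

$$f_H(U)\ge |H|\quad\text{whenever } R\subseteq U\subseteq H.\tag{2}$$

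Such a set exists: $N[R]$ satisfies (2), since it is contained in $U\cup N(U)$ for every $U\supseteq R$.

Call a set $U$ as in (2) *tight* if $f_H(U)=|H|$. The set $H$ is tight. By (1) and (2), the intersection of two tight sets is tight. So some tight set $T$ is contained in all tight sets.

Suppose that $T$ has a neighbour $v\notin H$, and let $H'=H\cup\{v\}$. Consider any $U$ with $R\subseteq U\subseteq H$.

- We have $f_{H'}(U\cup\{v\})\ge f_H(U)+1\ge |H'|$.
- If $U$ is not tight, then $f_{H'}(U)\ge f_H(U)\ge |H|+1=|H'|$.
- If $U$ is tight, then $T\subseteq U$, so $v\in N(U)$ and $f_{H'}(U)=|H|+\lambda\ge|H'|$.

So $H'$ satisfies (2), contrary to maximality. Hence $N(T)\subseteq H$, and

$$|H|=f_H(T)=f(T)\ge f(R)=f_H(R)\ge |H|.$$

This gives $|H|=f(R)=f_H(R)$.

Finally, let $A\subseteq H$. Since $N(R\cap A)\subseteq N[R]\subseteq H$, (1) and (2) give

$$f(R\cap A)=f_H(R\cap A)\le f_H(A)+f_H(R)-f_H(R\cup A)\le f_H(A).\qquad∎$$

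### Proof of the Theorem

A *bramble* is a family of nonempty connected vertex sets, any two of which intersect or are joined by an edge. A *cover* of a bramble is a vertex set meeting all its members. Seymour and Thomas [9] proved that if every bramble in $G$ has a cover of size at most $b$, then $\operatorname{tw}(G)\le b-1$.

Since $3s-1=3k-4$, it suffices to prove the following.

**Proposition 3.** *Every bramble in $G$ has a cover of size at most $3s$.*

*Proof.* Suppose that some bramble has no such cover. Call a vertex set *big* if it contains a member of this bramble. If $U$ is big, then $N[U]$ is a cover, so $|N[U]|>3s$.

*Choosing $\lambda$ and $R$.* For integers $\lambda\ge 1$, let

$$F(\lambda)=\min\bigl\{\,|U|+\lambda|N(U)| \;:\; U\text{ is big and }|N(U)|\le 2s\,\bigr\}.$$

The set $V$ is a candidate, so $F(\lambda)\le |V|$. Also, $F$ is nondecreasing and $F(1)>3s$. Hence there is a largest $\lambda$ with $F(\lambda)>2s\lambda$. Fix this $\lambda$, put $h=F(\lambda)$, and let $R$ attain the minimum. Since $h\le F(\lambda+1)$,

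$$2s\lambda<h\le 2s(\lambda+1).\tag{3}$$

Every $U\supseteq R$ satisfies $f(U)\ge f(R)$. Indeed, either $U$ is a candidate in the minimum, or $|N(U)|>2s\ge|N(R)|$.

*Halving $R$.* Take $H$ from Lemma 2, so that $|H|=h>2s$. Take the partition $(A,S,B)$ of $H$ from Lemma 1.

As $|N(R)\cup S|\le 3s$, some member $X$ of the bramble avoids $N(R)\cup S$. The set $X$ meets the cover $N[R]$, is connected, and avoids $N(R)$, so $X\subseteq R\subseteq H$. It also avoids $S$, so it lies in $A$ or in $B$. By symmetry, assume $X\subseteq A$. Then $R'=R\cap A$ is big, and Lemma 2 gives

$$f(R')\le f_H(A)\le h/2+\lambda s.\tag{4}$$

If $|N(R')|\le 2s$, then the definition of $h$ and (3) give

$$f(R')\ge h>h/2+\lambda s.$$

If $|N(R')|>2s$, then (3) gives

$$f(R')=|N[R']|+(\lambda-1)|N(R')|>3s+2s(\lambda-1)=s(\lambda+1)+\lambda s\ge h/2+\lambda s.$$

Both cases contradict (4). This proves the proposition and the Theorem. ∎

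## 3. The Seymour–Thomas theorem affects only the constant

This section is not needed for the Theorem. It derives $\operatorname{tw}(G)\le 9(k-1)$ from Proposition 3 and the definition of treewidth, so that the main theorem of [3] is proved without quoting any result. The argument is the standard one, going back to Robertson and Seymour [8]; see also [7].

Let $b=3s$. We show by induction on $|U|$ that, whenever $W\subseteq U\subseteq V$ and $|W|\le 2b+1$, the graph $G[U]$ has a tree decomposition with bags of size at most $3b+1$, one of which contains $W$.

If $|U|\le 2b+1$, use a single bag. Otherwise, enlarge $W$ inside $U$ so that $|W|=2b+1$. The connected subsets of $U$ containing more than $b$ vertices of $W$ pairwise intersect, so they form a bramble. By Proposition 3, it has a cover $S\subseteq U$ of size at most $b$.

For each component $K$ of $G[U]-S$, the set $W_K=(W\cap K)\cup S$ therefore has at most $2b$ vertices. In particular, $K\cup S$ misses a vertex of $W$, so it is smaller than $U$. By induction, $G[K\cup S]$ has a suitable decomposition with a bag containing $W_K$. Join these bags, one for each $K$, to a new bag $W\cup S$. This completes the induction.

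Taking $U=V$ gives $\operatorname{tw}(G)\le 3b=9(k-1)$.

## 4. Sharpness

The *topological blind cop-width* $\operatorname{tbcw}(G)$ is the least $k$ such that every subdivision of $G$ has a further subdivision on which $k$ blind cops win. Bernshteyn and Lee [2, Proposition 67] proved that

$$\operatorname{tbcw}(K_n)\le\lceil n/3\rceil+2.$$

Every subdivision of $K_n$ has treewidth at least $n-1$. So for each $k\ge3$, taking $n=3k-6$ gives a graph of treewidth at least $3k-7$ on which $k$ cops win. Thus the bound $3k-4$ is within $3$ of the best possible.

Bernshteyn and Lee also asked for the value of $\operatorname{tbcw}(K_n)$ [2, Open Problem 66]. The lower bound in [3] is $\lceil (n+6)/4\rceil$. The Theorem leaves only two possible values.

**Corollary.** *For $n\ge4$, we have $\lceil n/3\rceil+1\le\operatorname{tbcw}(K_n)\le\lceil n/3\rceil+2$.*

*Proof.* The upper bound is quoted above. Suppose that $k$ cops win on a subdivision of $K_n$. Its treewidth is at least $n-1\ge3$, so by the Theorem two cops do not suffice. Hence $k\ge 3$, and the Theorem gives $n-1\le 3k-4$, that is, $k\ge n/3+1$. ∎
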